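\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cW}{\mathcal{W}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Existence and Consistency of Wasserstein Barycenters by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the existence and consistency theorems of Le~Gouic
and Loubes for Wasserstein barycenters, for every $p\geq 1$ and every metric
space with compact closed balls. An elementary inequality between three points
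shows that every minimizing sequence is totally bounded for the Wasserstein
distance. Both theorems follow at once from this fact.
\end{abstract}

\section*{Introduction}

Histograms, images and posterior distributions are examples of data that are
themselves probability measures, and a statistician who collects such data needs
a way to average them. Following Fr\'echet, one looks for the measure that is
closest to the data on average. If $\tilde\mu$ is a random probability on a
metric space $(E,d)$, with distribution $\bP$, this means minimizing
\[
\nu\mapsto \bE\, W_p^p(\nu,\tilde\mu),
\]
where $W_p$ is the Wasserstein distance. The minimizers are the \emph{barycenters}
of $\bP$. One would like to know that they exist, and that they are stable when
$\bP$ is replaced by an estimate. The obstacle is that bounded sets of measures
need not be precompact for $W_p$, even on the real line: a small mass placed far
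away can keep a fixed share of the moment of order $p$.\vskip .1in

Agueh and Carlier \cite{AC} introduced these barycenters for finitely many
measures on $\mathbb{R}^d$ and $p=2$. Compactly supported random measures were
studied in \cite{BK}, and compact manifolds in \cite{KP}. The general answer is
due to Le~Gouic and Loubes \cite{LGL}: on a separable locally compact geodesic
space, barycenters exist and are consistent for $W_p$. Their proof treats finitely
supported $\bP$ by a multi-marginal problem and a measurable selection, and then
passes to the limit in the weak topology.

The multi-marginal step can be avoided by the direct method of the calculus of
variations. Kroshnin \cite{Kroshnin} works with general transportation costs, and
Jaffe \cite{Jaffe} isolates the following scheme, valid in a large class of metric
spaces and under a weaker moment assumption. One bounds the sequence of
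barycenters, extracts a weak limit, and identifies this limit by lower
semicontinuity and Fatou's lemma. One must then return from weak convergence to
convergence for $W_p$. This last step relies on a property of Kadec--Klee type,
established in \cite{LGL} and \cite{Kroshnin}: if $\mu_n\to\mu$ weakly and
$W_p(\mu_n,\nu)\to W_p(\mu,\nu)$ for a single $\nu$, then $W_p(\mu_n,\mu)\to0$.
The scheme is short as far as existence goes, and most of the work lies in
consistency.\vskip .1in

In this paper, all of these steps are replaced by one comparison. Take a candidate
$\nu$ and move its mass outside a large ball to the center of that ball. The
criterion decreases by at least $3^{-p}$ times the cost of the move, up to an
error which does not depend on $\nu$ and vanishes as the ball grows. So almost
minimizers are close, for $W_p$, to measures on a fixed compact set. The argument
takes no weak limit, and uses no lower semicontinuity, Kadec--Klee property,
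Skorokhod representation or optimal plan. The only fact about optimal transport
that it quotes is that the Wasserstein space is a complete separable metric space.

Two of the ideas involved are borrowed. In a Hilbert space, it is known that a
candidate is improved by projecting it onto a closed convex set that carries all
the data; see Panaretos and Zemel \cite[Chapter~3]{PZ}, and
\cite[Section~4]{Toneian} for a recent use. The same chapter of \cite{PZ} obtains
compactness of barycenters of finitely many measures from uniform integrability.
Also, deducing stability from the compactness of minimizing sequences is the
classical principle of well-posedness \cite{DZ}. What we add is the truncation
inequality of Lemma~\ref{lem:trunc}, which needs neither a convex structure nor a
condition on the supports, and which we have not found in the
literature.\vskip .1in

Section~\ref{s:def} fixes the notation and states the existence theorem.
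Consistency is the subject of Section~\ref{s:cons}, and statistical consequences
are drawn in Section~\ref{s:appli}. Section~\ref{s:proofs} contains the complete
proofs. Three standard facts that they use are collected in
Section~\ref{s:lemmas}.

\section{Barycenters of a random probability}\label{s:def}

\begin{definition}[Proper space, geodesic space]
A metric space is \emph{proper} if its closed balls are compact. It is
\emph{geodesic} if it is complete and any two of its points have a mid-point.
\end{definition}

A proper space is complete and separable. By the Hopf--Rinow--Cohn-Vossen theorem
\cite[Theorems 2.4.16 and 2.5.28]{BBI}, every locally compact geodesic space is
proper. Results on proper spaces therefore cover the whole setting of \cite{LGL}.

\begin{definition}[Wasserstein space]
Let $p\geq1$ and let $(S,d)$ be a complete separable metric space. We write
$\cW(S)$ for the set of Borel probabilities $\mu$ on $S$ such that
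$\int d^p(x_0,x)\,d\mu(x)<\infty$ for some $x_0\in S$. It carries the distance
$W_p$ given by
\[
W_p^p(\nu,\mu)=\inf_{\pi\in\Gamma(\nu,\mu)}\int d^p(x,y)\,d\pi(x,y),
\]
where $\Gamma(\nu,\mu)$ is the set of couplings of $\nu$ and $\mu$.
\end{definition}

For a proper space $E$, the space $\cW(E)$ is complete and separable
(Lemma~\ref{lem:complete}). We may thus form $\cW(\cW(E))$, whose distance is
again written $W_p$.

\begin{definition}[Barycenter]
Let $\bP\in\cW(\cW(E))$ and let $\tilde\mu$ have distribution $\bP$. For
$\nu\in\cW(E)$, set
\[
F_\bP(\nu)=\bE\,W_p^p(\nu,\tilde\mu)=W_p^p(\delta_\nu,\bP)<\infty,
\qquad V(\bP)=\inf_{\nu\in\cW(E)}F_\bP(\nu).
\]
A \emph{barycenter} of $\bP$ is a measure $\nu$ with $F_\bP(\nu)=V(\bP)$. A
sequence $(\nu_j)_{j\geq1}$ is \emph{minimizing} for $\bP$ if
$F_\bP(\nu_j)\to V(\bP)$.
\end{definition}

Since $W_p(\delta_\nu,\delta_{\nu'})=W_p(\nu,\nu')$, the triangle inequality shows
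that $F_\bP^{1/p}$ is $1$-Lipschitz. In particular, $F_\bP$ is continuous. The
first result is Theorem~2 of \cite{LGL}.

\begin{theorem}[Existence]\label{th:exist}
Let $p\geq1$ and let $(E,d)$ be a proper space, for instance a separable locally
compact geodesic space. Every $\bP\in\cW(\cW(E))$ has a barycenter.
\end{theorem}

We will show that every minimizing sequence has a subsequence converging for
$W_p$ (Proposition~\ref{prop:min}). Its limit is a barycenter by continuity of
$F_\bP$.

\section{Consistency of barycenters along a sequence}\label{s:cons}

We now let $\bP$ vary. The second result is Theorem~3 of \cite{LGL}.

\begin{theorem}[Consistency]\label{th:cons}
Let $p$ and $(E,d)$ be as in Theorem~\ref{th:exist}. Let $\bP$ and
$(\bP_j)_{j\geq1}$ in $\cW(\cW(E))$ satisfy $W_p(\bP_j,\bP)\to0$, and for each $j$
let $\mu_j$ be any barycenter of $\bP_j$. Then $(\mu_j)_{j\geq1}$ is precompact in
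$(\cW(E),W_p)$, and all its limit points are barycenters of $\bP$.
\end{theorem}

No second compactness argument is needed here. By the triangle inequality,
$(\mu_j)_{j\geq1}$ is a minimizing sequence for $\bP$, so the same proposition
applies. We also recover the two corollaries given in \cite{LGL}.

\begin{corollary}
The barycenters of $\bP$ form a compact set. If $\bP$ has only one barycenter
$\bar\mu$, then $W_p(\mu_j,\bar\mu)\to0$ in Theorem~\ref{th:cons}.
\end{corollary}

\begin{proof}
For the first claim, take $\bP_j=\bP$. For the second, a precompact sequence with
a single limit point converges.
\end{proof}

\section{Statistical applications}\label{s:appli}

\subsection*{Two sampling schemes}

Theorem~\ref{th:cons} applies to the two situations considered in \cite{LGL}. In
the first, one observes independent measures $\tilde\mu_1,\dots,\tilde\mu_J$ with
distribution $\bP$, and $\bP_J=\frac1J\sum_{j=1}^J\delta_{\tilde\mu_j}$. Almost
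surely $W_p(\bP_J,\bP)\to0$, by the law of large numbers for empirical measures
and for their moments, together with \cite[Theorem~6.9]{Villani}.

In the second, $\bP=\sum_{j=1}^J\lambda_j\delta_{\mu_j}$ is fixed, and each $\mu_j$
is known through an estimate $\mu_j^n$ with $W_p(\mu_j^n,\mu_j)\to0$. Then
$\bP_n=\sum_{j=1}^J\lambda_j\delta_{\mu_j^n}$ satisfies
\[
W_p^p(\bP_n,\bP)\leq\sum_{j=1}^J\lambda_jW_p^p(\mu_j^n,\mu_j)\longrightarrow0 .
\]
In both situations, the estimated barycenters approach the set of barycenters of
$\bP$.

\subsection*{Tails of a barycenter}

The proof is quantitative, and shows that the tails of a barycenter are controlled
by those of the data. Indeed, by Lemma~\ref{lem:trunc} below, every barycenter
$\bar\mu$ of $\bP$ satisfies, for all $o\in E$ and $R>0$,
\[
\int_{\{d(o,x)>3R\}}d^p(o,x)\,d\bar\mu(x)
\leq 2\cdot3^p\;\bE\int_{\{d(o,y)>R\}}d^p(o,y)\,d\tilde\mu(y).
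\]
No curvature assumption is involved. We have not tried to optimize the constants.

\section{Proofs}\label{s:proofs}

Fix $\bP\in\cW(\cW(E))$ and a point $o\in E$, and write $|x|=d(o,x)$. For $R>0$,
define the tail of a measure $\mu\in\cW(E)$ and the truncation map $T_R:E\to E$ by
\[
\tau_R(\mu)=\int_{\{|y|>R\}}|y|^p\,d\mu(y),
\qquad
T_R(x)=\begin{cases}x&\text{if }|x|\leq3R,\\ o&\text{if }|x|>3R.\end{cases}
\]
The function $\tau_R$ is Borel on $\cW(E)$ (Lemma~\ref{lem:borel}). We write
$\nu^R=(T_R)_\#\nu$ for the image of $\nu$ under $T_R$.

\begin{lemma}[Truncation]\label{lem:trunc}
For every $\nu\in\cW(E)$ and $R>0$,
\begin{equation}\label{eq:trunc}
W_p^p(\nu,\nu^R)\leq\tau_{3R}(\nu)
\leq3^p\bigl(F_\bP(\nu)-V(\bP)+2\,\bE\,\tau_R(\tilde\mu)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $\tau_{3R}(\nu)$ is the cost of sending each
$x$ to $T_R(x)$. For the second, we claim that for all $x,y\in E$,
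\begin{equation}\label{eq:point}
d^p(T_R(x),y)+3^{-p}|x|^p\,\one_{\{|x|>3R\}}
\leq d^p(x,y)+2|y|^p\,\one_{\{|y|>R\}}.
\end{equation}
This is clear if $|x|\leq3R$. If $|x|>3R$, the left side equals
$|y|^p+(|x|/3)^p$, and there are two cases.
\begin{itemize}
\item If $|y|\leq|x|/3$, it is at most
$(|y|+|x|/3)^p\leq(|x|-|y|)^p\leq d^p(x,y)$.
\item If $|y|>|x|/3$, it is at most $2|y|^p$, and $|y|>R$.
\end{itemize}
Now let $\mu\in\cW(E)$ and integrate \eqref{eq:point} against
$\pi\in\Gamma(\nu,\mu)$. Under $\pi$, the pair $(T_R(x),y)$ is a coupling of
$\nu^R$ and $\mu$. Taking the infimum over $\pi$, we get
\[
W_p^p(\nu^R,\mu)+3^{-p}\tau_{3R}(\nu)\leq W_p^p(\nu,\mu)+2\tau_R(\mu).
\]
Integrate in $\mu$ against $\bP$ and use $F_\bP(\nu^R)\geq V(\bP)$.
\end{proof}

\begin{proposition}[Minimizing sequences]\label{prop:min}
Every minimizing sequence $(\nu_j)_{j\geq1}$ for $\bP$ is precompact in $\cW(E)$,
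and its limit points are barycenters of $\bP$.
\end{proposition}

\begin{proof}
As $R\to\infty$, the tail $\tau_R(\tilde\mu)$ tends to $0$ and is dominated by the
integrable variable $W_p^p(\delta_o,\tilde\mu)$. Given $\varepsilon>0$, we can
therefore fix $R$ with $2\cdot3^p\,\bE\,\tau_R(\tilde\mu)<\varepsilon^p$. By
\eqref{eq:trunc},
\[
W_p(\nu_j,\nu_j^R)<\varepsilon\quad\text{for all but finitely many }j.
\]
The measures $\nu_j^R$ are concentrated on the compact ball $\{|x|\leq3R\}$, so
finitely many $W_p$-balls of radius $\varepsilon$ cover them
(Lemma~\ref{lem:compact}). Hence finitely many balls of radius $2\varepsilon$
cover $(\nu_j)_{j\geq1}$. The sequence is thus totally bounded, and it is
precompact because $\cW(E)$ is complete. Its limit points are barycenters because
$F_\bP$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Apply Proposition~\ref{prop:min} to any minimizing sequence.
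\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
Let $\varepsilon_j=W_p(\bP_j,\bP)$. Since $\mu_j$ is a barycenter of $\bP_j$, for
every $\nu\in\cW(E)$,
\begin{equation}\label{eq:chain}
W_p(\delta_{\mu_j},\bP)\leq W_p(\delta_{\mu_j},\bP_j)+\varepsilon_j
\leq W_p(\delta_\nu,\bP_j)+\varepsilon_j
\leq W_p(\delta_\nu,\bP)+2\varepsilon_j .
\end{equation}
Taking the infimum over $\nu$ gives
$F_\bP(\mu_j)^{1/p}\leq V(\bP)^{1/p}+2\varepsilon_j$. So $(\mu_j)_{j\geq1}$ is
minimizing for $\bP$, and Proposition~\ref{prop:min} applies.
\end{proof}

\begin{rem}
If $\mu_j$ only satisfies $F_{\bP_j}(\mu_j)\leq V(\bP_j)+\eta_j$ with
$0\leq\eta_j\to0$, then \eqref{eq:chain} holds with an extra term $\eta_j^{1/p}$.
Theorem~\ref{th:cons} therefore extends to approximate barycenters, as is also
known from \cite[Theorem~3.7]{Jaffe}.
\end{rem}

\section{Technical lemmas}\label{s:lemmas}

None of the following textbook facts concerns barycenters. The first is
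\cite[Theorem~6.18]{Villani}, or \cite[Proposition~7.1.5]{AGS}. The other two are
proved for the convenience of the reader.

\begin{lemma}[Completeness]\label{lem:complete}
If $S$ is a complete separable metric space and $p\geq1$, then $(\cW(S),W_p)$ is a
complete separable metric space.
\end{lemma}

\begin{lemma}[Measures on a compact set]\label{lem:compact}
The probabilities concentrated on a compact set $K\subset E$ form a totally
bounded subset of $\cW(E)$.
\end{lemma}

\begin{proof}
Partition $K$ into nonempty Borel sets $A_1,\dots,A_N$ of diameter at most
$\varepsilon$, and pick $a_i\in A_i$. Every probability $\mu$ on $K$ is within
distance $\varepsilon$ of $\sum_i\mu(A_i)\delta_{a_i}$. Leaving the common mass in
place shows that
\[
W_p^p\Bigl(\sum_i s_i\delta_{a_i},\sum_i t_i\delta_{a_i}\Bigr)
\leq\operatorname{diam}(K)^p\sum_i|s_i-t_i|
\]
for probability vectors $s$ and $t$. So the probabilities on $\{a_1,\dots,a_N\}$
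form a continuous image of a simplex, which is compact.
\end{proof}

\begin{lemma}[Measurability of tails]\label{lem:borel}
For every $R>0$, the function $\tau_R$ is Borel on $\cW(E)$.
\end{lemma}

\begin{proof}
The Lipschitz functions $f_k(y)=\min\{|y|^p,\,k,\,k(|y|-R)_+\}$ increase to
$|y|^p\one_{\{|y|>R\}}$. Hence $\tau_R$ is the pointwise limit of the maps
$\mu\mapsto\int f_k\,d\mu$, each of which is Lipschitz for $W_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
M.~Agueh and G.~Carlier.
Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.}, 43(2):904--924, 2011.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem{BK}
J.~Bigot and T.~Klein.
Characterization of barycenters in the Wasserstein space by averaging optimal
transport maps.
\emph{ESAIM Probab. Stat.}, 22:35--57, 2018.

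\bibitem{BBI}
D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A Course in Metric Geometry}.
American Mathematical Society, 2001.

\bibitem{DZ}
A.~L. Dontchev and T.~Zolezzi.
\emph{Well-Posed Optimization Problems}.
Lecture Notes in Mathematics 1543, Springer, 1993.

\bibitem{Jaffe}
A.~Q. Jaffe.
Fr\'echet means in infinite dimensions.
arXiv:2410.17214, 2024.

\bibitem{KP}
Y.-H. Kim and B.~Pass.
Wasserstein barycenters over Riemannian manifolds.
\emph{Adv. Math.}, 307:640--683, 2017.

\bibitem{Kroshnin}
A.~Kroshnin.
Fr\'echet barycenters in the Monge--Kantorovich spaces.
arXiv:1702.05740, 2017.

\bibitem{LGL}
T.~Le~Gouic and J.-M. Loubes.
Existence and consistency of Wasserstein barycenters.
\emph{Probab. Theory Related Fields}, 168:901--917, 2017. arXiv:1506.04153.

\bibitem{PZ}
V.~M. Panaretos and Y.~Zemel.
\emph{An Invitation to Statistics in Wasserstein Space}.
Springer, 2020.

\bibitem{Toneian}
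D.~Toneian.
Measurable universality and selection in optimal transport.
arXiv:2611.37551, 2026.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}
\end{document}
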